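# A short proof of uniqueness of the asymptotic cylinder for Ricci-flat manifolds with linear volume growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan and Zhu showed that a noncollapsed Ricci-flat manifold with linear volume growth converges at a polynomial rate to a unique cylinder at infinity, provided that one limit at infinity is smooth and some harmonic function $u$ is asymptotic to a Busemann function. Their proof rests on a Łojasiewicz–Simon inequality. We replace it by an integration by parts, which shows that the hypothesis on $u$ already implies $\int u^2|\nabla^2u|^2<\infty$. The theorem follows, with the explicit rate $o(t^{-1/2})$.

## 1. Introduction

Throughout, $(M^n,g)$ is complete, connected and noncompact, with $\operatorname{Ric}\ge0$. It is noncollapsed and has linear volume growth: for some $\kappa,V>0$ and $p\in M$,
$$
\operatorname{vol}B_1(x)\ge\kappa\quad(x\in M),\qquad \operatorname{vol}B_{2R}(p)\le VR\quad(R\ge1).
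$$
An *asymptotic limit* is a pointed Gromov–Hausdorff limit of $(M,p_j)$ with $p_j\to\infty$. It is *unique* if all such limits are isometric.

Fix a ray $\gamma$, with Busemann function $b(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big)$. We consider two hypotheses.

**(H1)** For some $t_i\to\infty$, the spaces $(M,\gamma(t_i))$ converge to $\mathbb R\times N$, where $(N,g_N)$ is a smooth closed Ricci-flat manifold.

**(H2)** There is a harmonic function $u$ on $\{b\ge0\}$ such that $u-b\to0$ uniformly as $b\to\infty$.

Write $T_t=\{t\le u\le t+2\}$.

**Theorem 1.** *Assume $\operatorname{Ric}=0$, (H1) and (H2). Then every asymptotic limit of $M$ is isometric to $\mathbb R\times N$, and*
$$
d_{GH}\big(T_t,\,[0,2]\times N\big)=o(t^{-1/2})\qquad(t\to\infty).
$$
*In fact $T_t$ is $(1+o(t^{-1/2}))$-bi-Lipschitz to $[0,2]\times N$. This holds both for the intrinsic distance of $T_t$ and for the distance of $M$.*

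### Previous results

Sormani [S1, S2] initiated the study of manifolds with $\operatorname{Ric}\ge0$ and linear volume growth. Zhu [Z] proved that, in the noncollapsed case, all asymptotic limits are cylinders with compact cross section. Examples in [S1, Z] show that the limit need not be unique. In the Ricci-flat case, Yan and Zhu [YZ1] proved uniqueness under curvature, integrability and stability assumptions.

Theorem 1, with the rate $O(t^{-\beta})$ for an unspecified $\beta>0$, is the main theorem of Yan and Zhu [YZ2, Theorem 1.1]. Theirs is the only earlier proof I know. Following Colding and Minicozzi [CM], they approximate the derivative of
$$
\mathcal A(t)=\int_{\{u=t\}}|\nabla u|^3
$$
by a weighted Einstein–Hilbert functional. They derive a Łojasiewicz–Simon inequality for this functional from its second variation, a slice theorem, Fredholm theory and a Lyapunov–Schmidt reduction. An iteration then gives the decay of $\nabla^2u$.

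### What is new

The new ingredient is Proposition 3, which obtains the decay of $\nabla^2u$ directly from Bochner's formula and the identity $|\nabla b|=1$. The idea is that (H2) makes the convex function $\mathcal A-\mathcal A(\infty)$ integrable, so that $t^2\mathcal A''$ is integrable too. This removes the functional, the Łojasiewicz–Simon inequality with all of its supporting theory, and the decay iteration. It also gives an exponent independent of $N$.

What remains is to integrate $\nabla^2u$ along the gradient flow, as in [CM, YZ2]. The whole proof is in Sections 2–4, and it uses no result of [YZ1, YZ2, CM, Z].

Section 5 is a supplement, not needed for Theorem 1. It shows that (H2) gives uniqueness and a polynomial rate even without (H1) or Ricci-flatness.

### Classical facts used

**(F1)** [CG] The function $b$ is 1-Lipschitz, $b(\gamma(t))=t$, $|\nabla b|=1$ almost everywhere, and $\Delta b\ge0$ weakly. If $M$ has more than one end, it is the product of $\mathbb R$ and a compact manifold.

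**(F2)** [CY] If $w$ is harmonic on $B_1(x)$, then $|\nabla w|(x)\le C(n)\operatorname{osc}_{B_1(x)}w$.

**(F3)** [LS] If $q\ge0$ and $\Delta q\ge-Aq$ on $B_1(x)$, with $A\geq 0$ constant, then $q(x)\le C(n,A,\kappa)\int_{B_1(x)}q$. (The case $A=0$, applied to $e^{\sqrt A\,\tau}q$ on $\mathbb R\times M$, gives the general case.)

**(F4)** [CC1] Every sequence $(M,p_j)$ subconverges to a proper geodesic space, by Gromov's compactness theorem. If the limit contains a line $\ell$, it splits isometrically as $\mathbb R\times X$ with $\ell(\tau)=(\tau,x)$.

**(F5)** [A, C; see CC2, §7] If $\operatorname{Ric}=0$ and the noncollapsed sequence $(M,p_j)$ converges to a smooth Riemannian manifold, then a subsequence converges in the pointed $C^\infty$ sense.

Constants $C,c>0$ may depend on $M$ and $u$ and may change from line to line. On any cylinder $\mathbb R\times X$, the first coordinate is denoted by $r$.

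## 2. The Busemann function

The following lemma is known from [S1, Z]. We include a short proof.

**Lemma 2.** *Put $D=12V/\kappa$.*

*(a) For $s<t$, the slab $\{s\le b\le t\}$ is compact and has volume at most $V(t-s)$.*

*(b) Let $s_j\to\infty$. Along a subsequence, $(M,\gamma(s_j))\to\mathbb R\times X$, with $\gamma(s_j+\tau)\to(\tau,x)$ and $b-s_j\to r$ locally uniformly. Moreover $\operatorname{diam}X\le D$.*

*(c) If $b(y)$ is large enough, then $d\big(y,\gamma(b(y))\big)<D+1$.*

*(d) Every asymptotic limit is isometric to a limit as in (b).*

*Proof.* (a) Take a cutoff $\eta\geq0$ with $\eta=1$ on $B_R(p)$, $\eta=0$ outside $B_{2R}(p)$ and $|\nabla\eta|\le1/R$. Testing $\Delta b\ge0$ against $\eta\min\{(b-s)_+,t-s\}$ gives
$$
\int_{\{s\le b\le t\}}\eta\le(t-s)\int|\nabla\eta|\le V(t-s).
$$
Let $R\to\infty$. If the slab were unbounded, then $\{s-1\le b\le t+1\}$ would contain infinitely many disjoint unit balls, contradicting this volume bound.

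(b) The curves $\tau\mapsto\gamma(s_j+\tau)$ subconverge to a line, so (F4) applies. The functions $b-s_j$ subconverge to a 1-Lipschitz function $b_\infty$ with $b_\infty(\tau,x)=\tau$. Thus
$$
|b_\infty(r,y)-\tau|\le\sqrt{(r-\tau)^2+d(x,y)^2}\quad\text{for all }\tau.
$$
Letting $\tau\to\pm\infty$ gives $b_\infty=r$.

If $\operatorname{diam}X>D$, the geodesic space $\{0\}\times X$ contains $k>D/3$ points at mutual distance at least $3$. For large $j$, the slab $\{|b-s_j|\le2\}$ then contains $k$ disjoint unit balls. By (a), $k\kappa\le4V$, a contradiction.

(c) Put $\delta(y)=d(y,\gamma(b(y)))$. For large $t$, this function omits the value $D+1$ on $\{b>t\}$. Otherwise (b) would produce a point of $\{0\}\times X$ at distance $D+1$ from $(0,x)$. The set $\{b>t\}$ is connected, being the increasing union of the balls $B_{s-t}(\gamma(s))$, $s>t$. Since $\delta$ is continuous and vanishes on $\gamma$, we get $\delta<D+1$ there.

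(d) If $b$ is bounded below, then $p_j\to\infty$ forces $b(p_j)\to\infty$ by (a), and (c) applies. Otherwise the compact set $\{b=0\}$ separates two unbounded sets. By (F1), $M$ is then a cylinder with compact cross section, and all its asymptotic limits are isometric to $M$. ∎

## 3. The key estimate

In this section we assume only $\operatorname{Ric}\ge0$ and (H2). Put
$$
v=b-u,\qquad f=|\nabla u|^2-1.
$$
By (H2) and Lemma 2(a), $v$ is bounded. Fix $a\ge1$ so large that every point $x$ of $E=\{u\ge a\}$ has $b(x)\ge2$ and $|v|\le\frac12$ on $B_1(x)$. For $x\in E$ we then have
$$
B_1(x)\subset\{|u-u(x)|\le2\},\qquad |\nabla u|(x)\le C, \tag{1}
$$
the second statement by (F2). For $a\le s\le t$, the slab $\{s\le u\le t\}$ is compact and has volume at most $V(t-s+1)$.

**Proposition 3.** $\displaystyle\int_E\big(f^2+u^2|\nabla^2u|^2\big)<\infty.$

*Proof.* The function $w=v+\sup|v|$ is bounded, nonnegative and subharmonic on $\{b>0\}$. Let $\eta$ be the piecewise linear function of $b$ that equals $1$ on $[2,R]$ and $0$ outside $[1,R+1]$. Testing $\Delta w\ge0$ against $\eta^2w$ gives the Caccioppoli inequality
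$$
\int\eta^2|\nabla v|^2\le4\int w^2|\nabla\eta|^2\le 8V\sup w^2 .
$$
Hence
$$
\int_E|\nabla v|^2<\infty. \tag{2}
$$

Since $|\nabla u+\nabla v|=|\nabla b|=1$ almost everywhere,
$$
f=-2\langle\nabla u,\nabla v\rangle-|\nabla v|^2 .
$$
Both gradients are bounded on $E$, so $|f|\le C|\nabla v|$. This gives $\int_Ef^2<\infty$, and also
$$
|\nabla u|^2f=f+f^2=-2\langle\nabla u,\nabla v\rangle+O(|\nabla v|^2). \tag{3}
$$

Let $0\le\psi\in C_c^\infty(a,\infty)$. Since $u$ is harmonic,
$$
\Delta\big(\psi(u)\big)=\psi''(u)|\nabla u|^2,\qquad \operatorname{div}\big(\psi''(u)\nabla u\big)=\psi'''(u)|\nabla u|^2 .
$$
Bochner's formula gives $\Delta f\ge2|\nabla^2u|^2$. Multiply by $\psi(u)$, integrate by parts, and use (3):
$$
\begin{aligned}
2\int\psi(u)|\nabla^2u|^2&\le\int\psi''(u)|\nabla u|^2f\\
&\le-2\int\psi''(u)\langle\nabla u,\nabla v\rangle+C\sup|\psi''|\int_E|\nabla v|^2\\
&=2\int\psi'''(u)\,v\,|\nabla u|^2+C\sup|\psi''|\int_E|\nabla v|^2 .
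\end{aligned} \tag{4}
$$

Fix a smooth $\zeta:\mathbb R\to[0,1]$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $R>a+2$ take
$$
\psi(s)=s^2\,\zeta(s-a)\,\big(1-\zeta(s/R)\big).
$$
With constants independent of $R$,
$$
|\psi''|\le C,\qquad|\psi'''|\le C\,\mathbf 1_{[a+1,a+2]}+\frac CR\,\mathbf 1_{[R,2R]} .
$$
Now $v|\nabla u|^2$ is bounded and $\operatorname{vol}\{R\le u\le2R\}\le V(R+1)$. Together with (2), this bounds the right side of (4) independently of $R$. Let $R\to\infty$. ∎

For $s,t\ge a+2$ define
$$
\omega(s)=\Big(\int_{\{|u-s|\le2\}}|\nabla^2u|^2\Big)^{1/2},\qquad\varepsilon(t)=\int_t^\infty\omega(s)\,ds .
$$
Proposition 3 and Fubini's theorem give $\int_{a+2}^\infty s^2\omega(s)^2\,ds<\infty$. By the Cauchy–Schwarz inequality,
$$
\varepsilon(t)\le t^{-1/2}\Big(\int_t^\infty s^2\omega(s)^2\,ds\Big)^{1/2}=o(t^{-1/2}). \tag{5}
$$

## 4. Proof of Theorem 1

Now assume also $\operatorname{Ric}=0$ and (H1). Let $h_s$ be the induced metric on $\Sigma_s=\{u=s\}$. For two Riemannian metrics, or two positive functions, write $P\sim_\delta Q$ if $e^{-\delta}Q\le P\le e^\delta Q$.

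**Lemma 4.** *For each $\Lambda$ there are $t_*$ and $C$ with the following property. Suppose that $t_*\le t<t'\le\infty$ and $|\mathrm{Rm}|\le\Lambda$ on $\{t-2\le u<t'+2\}$. Then the flow of $\nabla u/|\nabla u|^2$ identifies $\{t\le u<t'\}$ with $[t,t')\times\Sigma_t$, and $g=|\nabla u|^{-2}ds^2+h_s$. For $t\le s\le s'<t'$,*
$$
h_{s'}\sim_{C\varepsilon(s)}h_s,\qquad|\nabla u|^2(s',\cdot)\sim_{C\varepsilon(s)}|\nabla u|^2(s,\cdot).
$$

*Proof.* Since $\operatorname{Ric}=0$ and $\Delta u=0$, commuting derivatives gives $\Delta\nabla^2u=\mathrm{Rm}*\nabla^2u$. Also $\Delta f=2|\nabla^2u|^2$ and $f\ge-1$. So wherever $|\mathrm{Rm}|\le\Lambda$,
$$
\Delta|\nabla^2u|^2\ge-C|\nabla^2u|^2,\qquad\Delta (f^2)\ge2f\Delta f\ge-4|\nabla^2u|^2 .
$$
Let $u(x)=s\in[t,t')$. By (1), we may apply (F3) on $B_1(x)$ to $|\nabla^2u|^2$ and to $f^2+|\nabla^2u|^2$. This gives
$$
|\nabla^2u|(x)\le C\omega(s),\qquad f(x)^2\le C\int_{\{u\ge s-2\}}\big(f^2+|\nabla^2u|^2\big).
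$$
By Proposition 3, we can choose $t_*$ so large that the second bound gives $|\nabla u|^2(x)\ge\frac12$.

Since slabs are compact, the flow gives the stated identification. With $\nu=\nabla u/|\nabla u|$,
$$
\partial_sh_s=\frac{2\,\nabla^2u|_{T\Sigma_s}}{|\nabla u|^2},\qquad\partial_s\log|\nabla u|^2=\frac{2\,\nabla^2u(\nu,\nu)}{|\nabla u|^2}.
$$
Both right sides have norm at most $C\omega(s)$. Integrate from $s$ to $s'$. ∎

**Step 1: the levels $\Sigma_{t_i}$.** By (F5), we may pass to a subsequence for which the convergence in (H1) is smooth. Since $N$ is compact, every line in $\mathbb R\times N$ is parallel to the first factor. Up to a reflection, the splitting in Lemma 2(b) is therefore the given one.

It follows that $u-t_i\to r$ locally uniformly. These functions are harmonic, so they converge smoothly. By Lemma 2(c), for each fixed $L$ the whole slab $\{|u-t_i|\le L\}$ stays within bounded distance of $\gamma(t_i)$. Hence $\Sigma_{t_i}$ is the graph over $\{0\}\times N$ of a function tending to zero in $C^1$. Identifying it with $N$, we have
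$$
h_{t_i}\sim_{o(1)}g_N,\qquad|\nabla u|^2\sim_{o(1)}1\quad\text{on }\Sigma_{t_i}. \tag{6}
$$
Put $\Lambda=1+\max_N|\mathrm{Rm}_{g_N}|$. For each fixed $L$ and all large $i$, we also have $|\mathrm{Rm}|<\Lambda$ on $\{|u-t_i|\le L\}$.

**Step 2: the curvature stays below $\Lambda$.** Let
$$
s_i=\inf\{u(y):u(y)\ge t_i,\ |\mathrm{Rm}|(y)\ge\Lambda\}\in[t_i,\infty].
$$
By Step 1, $s_i-t_i\to\infty$. We claim that $s_i=\infty$ for all large $i$.

Suppose not, and pass to a subsequence with $s_i<\infty$. By compactness of slabs there are points $y_i\in\Sigma_{s_i}$ with $|\mathrm{Rm}|(y_i)\ge\Lambda$. Lemma 4, (5) and (6) give
$$
g\sim_{o(1)}ds^2+g_N\quad\text{on }\{t_i\le u<s_i-2\}\cong[t_i,s_i-2)\times N. \tag{7}
$$

By Lemma 2(b), we may assume that $(M,\gamma(s_i))$ converges to a cylinder $Z$. Cylinders are translation invariant, so $(M,\gamma(s_i-L))$ has the same pointed limit for each fixed $L$. The same is then true of $(M,\gamma(s_i-L_i))$ if $L_i\to\infty$ slowly enough, and we may take $L_i\le(s_i-t_i)/2$.

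Balls of any fixed radius about $\gamma(s_i-L_i)$ eventually lie in the region (7). Hence $Z$ is isometric to $\mathbb R\times N$. By (F5), a subsequence of $(M,\gamma(s_i))$ converges smoothly to $\mathbb R\times N$. By Lemma 2(c), $y_i$ stays within bounded distance of $\gamma(s_i)$. Along this subsequence $\limsup|\mathrm{Rm}|(y_i)\le\Lambda-1$, a contradiction.

**Step 3: conclusion.** Fix a large $i$, put $\Sigma=\Sigma_{t_i}$, and apply Lemma 4 on $[t_i,\infty)$. The metrics $h_s$ converge uniformly on $\Sigma$ to a continuous Riemannian metric $h_\infty$. The functions $|\nabla u|^2(s,\cdot)$ converge too, and their limit is $1$ by (6). Letting $s'\to\infty$ in Lemma 4 gives, for $t\ge t_i$,
$$
g\sim_{C\varepsilon(t)}ds^2+h_\infty\quad\text{on }\{u\ge t\}\cong[t,\infty)\times\Sigma. \tag{8}
$$

Both $(\Sigma,h_\infty)$ and $N$ are Gromov–Hausdorff limits of $(\Sigma_{t_j},h_{t_j})$, so they are isometric as metric spaces. By (8), every limit along $\gamma$ is isometric to $\mathbb R\times N$. By Lemma 2(d), so is every asymptotic limit.

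By (8) again, $T_t$ with its intrinsic distance is $e^{C\varepsilon(t)}$-bi-Lipschitz to $[0,2]\times N$. A minimizing geodesic of $M$ between points of $T_t$ thus has bounded length, so it stays in $\{u\ge t-C\}$. Applying (8) there gives the bi-Lipschitz constant $e^{C\varepsilon(t-C)}$ for the distance of $M$.

By (5), both constants are $1+o(t^{-1/2})$. Since $[0,2]\times N$ has finite diameter, the Gromov–Hausdorff estimate follows. This proves Theorem 1. ∎

## 5. Supplement: dropping smoothness and Ricci-flatness

Proposition 3 needs only $\operatorname{Ric}\ge0$. In that generality, the segment inequality can replace the pointwise bounds of Section 4. Using it to control distances along a gradient flow is an idea from [CC1, CN].

**Theorem 5.** *Assume $\operatorname{Ric}\ge0$ and (H2). There is a compact space $X$ such that every asymptotic limit is isometric to $\mathbb R\times X$. For the distance of $M$ and large $t$,*
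$$
d_{GH}\big(T_t,[0,2]\times X\big)\le Ct^{-1/(8n+2)}.
$$

*Proof.* Let $t$ be large and $t'\ge t$. Put
$$
\rho=t^{-1/(8n+2)},\qquad G=\sup_E|\nabla u|,\qquad dm=|\nabla u|^2\,d\mathrm{vol}.
$$
By Lemma 2(c), there is $R$ such that $B^s:=B_R(\gamma(s))$ contains the unit neighbourhood of $T_s$ for all large $s$.

*The flow nearly preserves distances on average.* The flow $\Phi_\tau$ of $W=\nabla u/|\nabla u|^2$ raises $u$ by $\tau$, and it preserves $m$ because $\Delta u=0$. Its orbits are the nonconstant orbits of the volume-preserving flow of $\nabla u$, and these are not recurrent. By Poincaré recurrence, almost every one of them leaves each compact slab in both time directions. So $\Phi_\tau:T_t\to T_{t+\tau}$ is an $m$-preserving bijection modulo $m$-null sets.

Let $F(x,y)$ be the integral of $|\nabla^2u|$ along the minimizing geodesic from $x$ to $y$, which is unique for almost all pairs. The segment inequality [CC1, Theorem 2.11] states that
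$$
\iint_{B^s\times B^s}F\le C(n,R)\int_{B_{2R}(\gamma(s))}|\nabla^2u| .
$$
For nonzero vectors, $\big|\xi/|\xi|^2-\xi'/|\xi'|^2\big|=|\xi-\xi'|/(|\xi||\xi'|)$. By parallel transport and the first variation formula, the derivative of $d(x,y)$ along $(W,W)$ is therefore at most $F(x,y)/(|\nabla u(x)||\nabla u(y)|)$ in absolute value, almost everywhere. Writing $\Phi=\Phi_{t'-t}$, we get
$$
\iint_{T_t\times T_t}|d(\Phi x,\Phi y)-d(x,y)|\,dm\,dm\le G^2\int_t^{t'}\Big(\iint_{T_s\times T_s}F\Big)ds\le Ct^{-1/2}. \tag{9}
$$
The last step uses the segment inequality and then Proposition 3, as in (5).

*Small balls carry definite mass.* We claim that, with $K=2+8G^2$,
$$
m\big(T_s\cap B_{K\rho}(x)\big)\ge\kappa\rho^n/4\qquad(s\ge t,\ x\in T_s). \tag{10}
$$
By Proposition 3, the mean $\bar f$ of $f$ on $B^s$ tends to $0$. The Poincaré inequality [B] gives
$$
\int_{B^s}|f-\bar f|^2\le C\int_{B^s}|\nabla f|^2\le Cs^{-2}.
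$$
So $B^s\cap\{|\nabla u|^2<\frac12\}$ has volume at most $Ct^{-2}=o(\rho^n)$. Thus $|\nabla u|^2$ has mean at least $\frac14$ on every subset of $B^s$ of volume at least $\kappa\rho^n$. By Bishop–Gromov, every $\rho$-ball has at least this volume.

Suppose $u(x)\le s+1$; otherwise argue symmetrically with the reversed flow. Move $B_\rho(x)$ by the flow of $\nabla u$ for time $8G\rho$. The mean of $u$ on this set is initially at least $s-G\rho$, and it increases by at least $2G\rho$. So some $y$ with $d(x,y)\le(K-1)\rho$ has $u(y)\ge s+G\rho$. Then $B_\rho(y)\subset T_s\cap B_{K\rho}(x)$, which proves (10).

*A correspondence.* Relate $x\in T_t$ to $x'\in T_{t'}$ if the set
$$
A(x,x')=T_t\cap B_{K\rho}(x)\cap\Phi^{-1}\big(B_{K\rho}(x')\big)
$$
has $m$-measure at least $c\rho^{2n}$. Each tube is covered by $C\rho^{-n}$ balls of radius $K\rho$ centred in it. By (10), for small $c$ every point of either tube is related to a point of the other.

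For related pairs $(x,x')$ and $(y,y')$, restrict the integral (9) to $A(x,x')\times A(y,y')$. This gives
$$
|d(x,y)-d(x',y')|\le4K\rho+C\rho^{-4n}t^{-1/2}\le C\rho .
$$
Hence $d_{GH}(T_t,T_{t'})\le C\rho$. Related points also satisfy $|(u(x)-t)-(u(x')-t')|\le C\rho$.

If $(M,\gamma(s_j))\to\mathbb R\times X$ as in Lemma 2(b), then $T_{s_j}\to[0,2]\times X$ by Lemma 2(b) and (c). Taking $t'=s_j\to\infty$ gives the stated rate. If $\mathbb R\times X'$ is another such limit, the correspondences subconverge to an isometry $[0,2]\times X'\to[0,2]\times X$ that preserves $r$. So $X'$ is isometric to $X$, and Lemma 2(d) completes the proof. ∎

**Remark.** Under $\operatorname{Ric}\ge0$, hypothesis (H2) is strictly stronger than uniqueness. The metric $dr^2+(\arctan r)^2d\theta^2$ on $\mathbb R^2$ is positively curved and noncollapsed, with linear volume growth and a unique asymptotic limit. Its Busemann functions are $r+O(1)$. The circular mean $\bar u$ of any harmonic function on the end satisfies $\bar u'=\lambda/\arctan r$ for a constant $\lambda$, so
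$$
\bar u=\tfrac{2\lambda}\pi\big(r+\tfrac2\pi\log r\big)+O(1).
$$
This is never $r+O(1)$, so (H2) fails. In particular, the converse stated in [YZ2, Theorem 1.3] does not hold if "asymptotic" is understood as in (H2).

## References

[A] M. Anderson, *Convergence and rigidity of manifolds under Ricci curvature bounds*, Invent. Math. 102 (1990).

[B] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).

[C] T. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997).

[CC1] J. Cheeger and T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).

[CC2] J. Cheeger and T. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997).

[CG] J. Cheeger and D. Gromoll, *The splitting theorem for manifolds of nonnegative Ricci curvature*, J. Differential Geom. 6 (1971).

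[CM] T. Colding and W. Minicozzi II, *On uniqueness of tangent cones for Einstein manifolds*, Invent. Math. 196 (2014).

[CN] T. Colding and A. Naber, *Sharp Hölder continuity of tangent cones for spaces with a lower Ricci curvature bound and applications*, Ann. of Math. 176 (2012).

[CY] S.-Y. Cheng and S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975).

[LS] P. Li and R. Schoen, *$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds*, Acta Math. 153 (1984).

[S1] C. Sormani, *Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth*, J. Differential Geom. 48 (1998).

[S2] C. Sormani, *The almost rigidity of manifolds with lower bounds on Ricci curvature and minimal volume growth*, Comm. Anal. Geom. 8 (2000).

[YZ1] Z. Yan and X. Zhu, *Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth*, arXiv:2510.00420.

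[YZ2] Z. Yan and X. Zhu, *Uniqueness of the asymptotic limits for Ricci-flat manifolds with linear volume growth II*, arXiv:2601.01623.

[Z] X. Zhu, *On the geometry at infinity of manifolds with linear volume growth and nonnegative Ricci curvature*, arXiv:2310.00640.
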